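# The decidability frontier of observation consistency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Observation consistency (OC) and modified observation consistency (MOC) are conditions used in hierarchical supervisory control under partial observation. Miao, Komenda, Masopust and Ji recently proved that both are undecidable for deterministic plants with five events, and PSPACE-complete when every cycle contains an observable high-level event. We show that three events suffice for undecidability, and that this is optimal. More generally, we settle decidability for every alphabet combined with every restriction on the types of loops in the plant, and we give the exact complexity for each of these two parameters. The two conditions have different frontiers. For example, on plants without unobservable cycles, MOC is PSPACE-complete while OC is undecidable. We also give a polynomial-space test, valid for all plants, that accepts every MOC plant and only OC plants.

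## 1. Introduction

### 1.1 The problems

A *plant* $G$ is a finite automaton over $\Sigma$ with a set $X$ of $n$ states, all reachable from the initial state $x_0$. Its language $L$ consists of the labels of all paths from $x_0$. The theorems concern deterministic plants, but all upper bounds are proved for nondeterministic plants too.

Let $P$ and $Q$ be the projections onto the observable alphabet $\Sigma_o$ and the high-level alphabet $\Sigma_{hi}$. Partition $\Sigma$ into
$$A=\Sigma_o\setminus\Sigma_{hi},\quad B=\Sigma_{hi}\setminus\Sigma_o,\quad I=\Sigma_o\cap\Sigma_{hi},\quad T=\Sigma\setminus(\Sigma_o\cup\Sigma_{hi}).$$
Events of $T$ are *silent*. Two strings are *compatible* if they have the same projection onto $I$. Put $O(t)=\{P(s): s\in L,\ Q(s)=t\}$.

* $G$ is **OC** if $O(t)\cap O(t')\neq\emptyset$ for all compatible $t,t'\in Q(L)$.
* $G$ is **MOC** if $u\in O(t)$ for all compatible $u\in P(L)$ and $t\in Q(L)$.

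MOC implies OC, and both hold if $A$ or $B$ is empty. MOC is unchanged when the roles of $A$ and $B$ are exchanged.

A *loop* is a nonempty closed walk of $G$, not necessarily simple, with no event of $I$. A non-silent loop has

* type $\mathsf A$ if it contains an event of $A$ and none of $B$;
* type $\mathsf B$ if it contains an event of $B$ and none of $A$;
* type $\mathsf M$ (mixed) if it contains events of both.

For $F\subseteq\{\mathsf A,\mathsf B,\mathsf M\}$, an *$F$-plant* is a plant whose non-silent loops all have types in $F$.

### 1.2 Previous results

OC was introduced by Boutin et al. [3]. Komenda and Masopust [5] introduced MOC and showed that verification is PSPACE-hard. The best results I know of are those of Miao, Komenda, Masopust and Ji [9]:

* OC and MOC are undecidable with five events, where $|A|=2$ and $|B|=3$.
* Both are PSPACE-complete for plants with no loops at all. The hardness proof uses unbounded alphabets.

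The recent papers [16, 17] treat the local and relabeling variants, which are different conditions.

### 1.3 New results

**Theorem 1 (decidability).** Fix the partitioned alphabet and the set $F$. On deterministic $F$-plants:

1. MOC is undecidable if and only if $|A|\cdot|B|\ge2$ and $F=\{\mathsf A,\mathsf B,\mathsf M\}$.
2. OC is undecidable if and only if $|A|\ge1$, $|B|\ge2$, and $F$ contains $\mathsf M$ and at least one of $\mathsf A,\mathsf B$.

All undecidable cases are $\Pi^0_1$-complete. In particular, both problems are undecidable with three events and decidable with two.

**Theorem 2 (complexity by alphabet).** Fix the partitioned alphabet and allow all loops. The problems are complete for the classes shown.

| Alphabet | MOC | OC |
|---|---|---|
| $A=\emptyset$ or $B=\emptyset$ | always true | always true |
| $\lvert A\rvert=\lvert B\rvert=1$ | coNP if $I=\emptyset$, else PSPACE | coNP if $I=\emptyset$, else PSPACE |
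| $\lvert A\rvert\ge2,\ \lvert B\rvert=1$ | $\Pi^0_1$ | coNP if $I=\emptyset$, else PSPACE |
| $\lvert A\rvert\ge1,\ \lvert B\rvert\ge2$ | $\Pi^0_1$ | $\Pi^0_1$ |

**Theorem 3 (complexity by loop types).** Let the alphabet be part of the input. On deterministic $F$-plants the problems are complete for the classes shown. Each lower bound already holds over a fixed alphabet.

| $F$ | MOC | OC |
|---|---|---|
| $\emptyset$, $\{\mathsf A\}$, $\{\mathsf M\}$ | PSPACE | PSPACE |
| $\{\mathsf B\}$ | PSPACE | EXPSPACE |
| $\{\mathsf A,\mathsf B\}$ | EXPSPACE | EXPSPACE |
| $\{\mathsf A,\mathsf M\}$, $\{\mathsf B,\mathsf M\}$ | PSPACE | $\Pi^0_1$ |
| $\{\mathsf A,\mathsf B,\mathsf M\}$ | $\Pi^0_1$ | $\Pi^0_1$ |

The decidable class of [9] lies inside the case $F=\emptyset$. The standard assumption that the plant has no cycle of unobservable events [11] excludes $\mathsf B$-loops, so it already puts MOC in PSPACE.

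Call $u\in\Sigma_o^*$ *short* if it has no $n$ consecutive events of $A$. Say that $G$ is *short-MOC* if $u\in O(t)$ for every short $u\in P(L)$ and every compatible $t\in Q(L)$.

**Theorem 4 (a decidable condition in between).** For all plants, MOC implies short-MOC, and short-MOC implies OC. Short-MOC is decidable in PSPACE. Every property of deterministic plants that lies between MOC and OC is PSPACE-hard.

### 1.4 Sources of ideas

Cutting strings at the events of $I$, and using two families of high-level strings in reductions to OC, come from [9]. The twin plant is standard in diagnosability [15].

Ibarra [4] and Lisovik [8] proved that equivalence of rational relations remains undecidable when one alphabet is unary. The encoding of positions by numbers in Section 4 follows their method.

Aalbersberg and Hoogeboom [1] showed that equivalence of rational trace languages is decidable exactly when the independence relation is transitive. MOC is a special instance of that problem, with $A$ commuting with $B$. So the bare decidability of MOC for $|A|=|B|=1$ can also be derived from their theorem. Our complexity bounds in this case rest on the work of Kopczyński and To [6, 14].

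## 2. Three lemmas on plants

**Lemma 5.** Suppose that $G$ has an $\mathsf M$-loop.

(a) If $G$ has no $\mathsf A$-loop, or has no $\mathsf B$-loop, then $G$ is not MOC.

(b) If $G$ has neither, then $G$ is not OC.

*Proof.* Suppose there is no $\mathsf A$-loop. A path over $A\cup T$ then has at most $n$ events of $A$, since otherwise two of them leave the same state. Hence every $O(t)$ is finite. Symmetrically, if there is no $\mathsf B$-loop, each observation belongs to only finitely many sets $O(t)$.

Let $s$ lead to a state with an $\mathsf M$-loop labelled $w$. The strings $P(sw^j)$ are pairwise distinct and compatible with $Q(s)$. If there is no $\mathsf A$-loop, they cannot all lie in $O(Q(s))$. This proves (a), by the symmetry of MOC.

The strings $Q(sw^j)$ are also pairwise distinct and compatible with $Q(s)$. Under the hypothesis of (b), only finitely many sets $O(t)$ meet $O(Q(s))$. So OC fails. ∎

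The existence of an $\mathsf M$-loop is testable in polynomial time: delete the $I$-transitions and look for a strongly connected component containing both an $A$-transition and a $B$-transition.

**Lemma 6.** Using one new silent event, a plant can be made deterministic in polynomial time without changing OC, MOC, or the types of its non-silent loops.

*Proof.* Replace a state $x$ with $d\ge 2$ outgoing transitions by a chain $x=x^1\to\dots\to x^d$ labelled by the new event, and let the $j$-th transition leave from $x^j$. The set $\{(P(s),Q(s)):s\in L\}$ is unchanged, and closed walks only acquire silent events. ∎

The *twin* $G^2$ has states $X\times X\times\{1,2\}$ and initial state $(x_0,x_0,1)$. Its alphabet consists of a copy $\bar B$ of $B$, which plays the role of $A$, together with $B$, $I$ and a silent event $\tau$. Its transitions are:

* $(x,x',1)\to(y,x',1)$ if $x\xrightarrow{e}y$ with $e\in B\cup T$. The label is $e$ if $e\in B$, and $\tau$ otherwise.
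* $(x,x',1)\to(x,x',2)$, labelled $\tau$.
* $(x,x',2)\to(x,y',2)$ if $x'\xrightarrow{e}y'$ with $e\in B\cup T$. The label is $\bar e$ if $e\in B$, and $\tau$ otherwise.
* *Joint moves* $(x,x',2)\to(y,y',1)$ if $x\xrightarrow{e}y$ and $x'\xrightarrow{e}y'$ with $e\in A\cup I$. The label is $e$ if $e\in I$, and $\tau$ otherwise.

We keep only the reachable part. Call a plant *$k$-turn* if the label of every $I$-free path, with silent events deleted, lies in $(A^*B^*)^k$.

**Lemma 7.**

(a) $G$ is OC if and only if $G^2$ is MOC.

(b) If no loop of $G$ contains an event of $B$, then all loops of $G^2$ are silent.

(c) If no loop of $G$ contains an event of $A$, then $G^2$ has no $\mathsf M$-loop.

(d) If $G$ has no $\mathsf M$-loop, then $G$ is $(n+1)$-turn and $G^2$ is $2n$-turn.

*Proof.* (a) A path of $G^2$ gives two paths of $G$ with the same observation. Conversely, any two such paths from $x_0$ can be run in $G^2$: between consecutive observable events, run the first and then the second.

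Identify $\bar B$ with $B$. The pairs of projections of strings of $G^2$ are then exactly the pairs $(t',t)$ with $O(t)\cap O(t')\ne\emptyset$. Taking two equal paths shows that each of the two projections of the language of $G^2$ is $Q(L)$. So MOC for $G^2$ is the definition of OC for $G$.

(b) A loop of $G^2$ gives two $I$-free closed walks of $G$, possibly empty. Neither contains an event of $B$.

(c) An $\mathsf M$-loop of $G^2$ visits both values of the third component, so it contains a joint move. This move comes from an event of $A$, which then lies on a loop of $G$.

(d) Cut an $I$-free path of $G$ into pieces by removing its $A$-transitions. At most $n$ pieces contain an event of $B$. Otherwise two such pieces start in the same state, and the walk from the start of one to the start of the other is an $\mathsf M$-loop. Hence $G$ is $(n+1)$-turn.

Now cut an $I$-free path of $G^2$ at its joint moves. Apart from $\tau$, each piece has a label in $B^*\bar B^*$. By the previous paragraph, at most $n$ pieces contain an event of $B$, and at most $n$ contain an event of $\bar B$. So the label is a product of at most $2n$ strings from $B^*\cup\bar B^*$. ∎

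## 3. Algorithms

For $p\in A^*$ and $q\in B^*$, let $R(p,q)\subseteq X\times X$ consist of the pairs joined by an $I$-free path whose label projects to $p$ on $A$ and to $q$ on $B$. Put $R(p,*)=\bigcup_qR(p,q)$ and $R(*,q)=\bigcup_pR(p,q)$. The *profile* of $(p,q)$ is the triple
$$\bigl(R(p,*),\ R(*,q),\ R(p,q)\bigr).$$

Compatible strings $u\in\Sigma_o^*$ and $t\in\Sigma_{hi}^*$ factor uniquely as
$$u=p_0c_1p_1\cdots c_rp_r,\qquad t=q_0c_1q_1\cdots c_rq_r,$$
with $c_j\in I$, $p_j\in A^*$ and $q_j\in B^*$. Let $D_c$ be the transition relation of $c$. Then $u\in O(t)$ if and only if the image of $x_0$ under
$$R(p_0,q_0)\,D_{c_1}\,R(p_1,q_1)\cdots D_{c_r}\,R(p_r,q_r)$$
is nonempty. The same product with the relations $R(p_j,*)$ tests $u\in P(L)$, and with the relations $R(*,q_j)$ it tests $t\in Q(L)$.

A violation of MOC can therefore be found nondeterministically as follows. Keep three subsets of $X$, initially $\{x_0\}$. Alternately apply a guessed profile and a guessed $D_c$. Accept if, after applying a profile, the first two sets are nonempty and the third is empty. Savitch's theorem gives:

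> **(∗)** If the profiles of a family of pairs $(p,q)$ can be generated nondeterministically in space $S\ge|G|$, then the existence of a violation with all $(p_j,q_j)$ in that family is decidable in space polynomial in $S$.

We also use the following theorem.

**Fact** ([14, Theorem 4.1]; see also [6]). For an NFA over two letters, one can compute in polynomial time a representation of its set of letter-count vectors as a union of sets $v+\mathbb Nv_1+\mathbb Nv_2$. The entries of $v,v_1,v_2\in\mathbb N^2$ are polynomially bounded.

**Proposition 8.**

(a) Short-MOC is in PSPACE.

(b) MOC for $k$-turn plants is decidable in space $2^{\mathrm{poly}(k,|G|)}$.

(c) If $|A|=|B|=1$, then MOC is in PSPACE. If also $I=\emptyset$, it is in coNP.

*Proof.* (a) Apply (∗) to the pairs with $|p|<n$. Guess and store $p$, and compute $R(p,*)$. For each $x,y$, the language $\{q:(x,y)\in R(p,q)\}$ has an NFA whose states consist of a state of $G$ and a position in $p$. The language $\{q:(x,y)\in R(*,q)\}$ has an NFA with $n$ states. Guess $q$ letter by letter while running the subset simulations of these $2n^2$ NFAs. This generates the profile in polynomial space.

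(b) Let $U_{xy}$ be the set of $A$-projections of paths from $x$ to $y$ over $A\cup T$. Define $V_{xy}$ in the same way for $B$. Since $G$ is $k$-turn,
$$\{pq:(x,y)\in R(p,q)\}=\bigcup U_{z_0z_1}U_{z_2z_3}\cdots U_{z_{2k-2}z_{2k-1}}\;V_{z_1z_2}V_{z_3z_4}\cdots V_{z_{2k-1}z_{2k}},$$
where the union is over all state sequences $x=z_0,z_1,\dots,z_{2k}=y$. This language has an NFA of size $2^{\mathrm{poly}(k,|G|)}$. Guess $p$ and then $q$ letter by letter, simulating these NFAs and the small NFAs for $R(p,*)$ and $R(*,q)$. Then apply (∗).

(c) Let $A=\{a\}$ and $B=\{b\}$. For each $x,y$, apply the Fact to the automaton of $I$-free paths from $x$ to $y$ with silent events erased. Apply it also to the versions with $a$ or $b$ erased as well.

We may assume that the nonzero periods of each linear set are linearly independent. Indeed, if $\lambda v_2=\mu v_1$ for positive integers $\lambda,\mu$, which can be taken polynomially bounded, then
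$$v+\mathbb Nv_1+\mathbb Nv_2=\bigcup_{0\le h<\lambda}(v+hv_2+\mathbb Nv_1).$$
By Cramer's rule, membership in a linear set with independent periods is a conjunction of linear equations, inequalities and congruences. So each of the $3n^2$ bits of the profile of $(a^i,b^j)$ is given by a quantifier-free formula in $i,j$, computable in polynomial time.

Given $(i,j)$, fix the truth values of all atoms in these formulas. Fix also the direction of each failed equation and the remainder in each congruence. With slack and quotient variables, this gives a feasible integer program of polynomial size, all of whose solutions have the same profile. A feasible integer program has a solution of polynomial bit length [10].

Thus all profiles can be generated in nondeterministic polynomial time, by guessing $i,j$ in binary and evaluating the formulas. Now (∗) gives PSPACE. If $I=\emptyset$, a violation consists of a single profile, which gives coNP. ∎

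Finally, each $O(t)$ is an effectively regular language, so a proposed violation of OC or MOC can be checked. Both problems are therefore always in $\Pi^0_1$.

## 4. Undecidability with three events

### 4.1 From transducers to plants

Let $B=\{b_0,b_1\}$ and $I=\emptyset$, and let $Y$ be an auxiliary alphabet. A *transducer* is an NFA with $\varepsilon$-moves over $Y\cup A$. Its language $K$ defines a transduction $f$, where $f(y)$ is the set of $A$-projections of those strings of $K$ whose $Y$-projection is $y$. These are the rational transductions. They are effectively closed under union and composition [2].

Add an end marker $\dashv$. Let $e$ be a morphism that fixes $A$ and maps the letters of $Y\cup\{\dashv\}$ to distinct strings over $B$ of one common positive length. Call $t\in B^*$ *open* if it has no prefix in $e(Y^*{\dashv})$. For a prefix-closed regular *background* $\Lambda\subseteq(A\cup B)^*$, define
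$$L(K,\Lambda)=\{s\in\Lambda: Q(s)\text{ is open}\}\ \cup\ \mathrm{Pref}\bigl(e(K{\dashv})\bigr),$$
where Pref denotes prefix closure.

**Lemma 9.** The language $L=L(K,\Lambda)$ is prefix-closed and effectively regular. The set $Q(L)$ consists of open strings and of all strings $e(y{\dashv})$ with $f(y)\neq\emptyset$. Moreover,
$$O(e(y{\dashv}))=f(y),\qquad O(t)\supseteq\{P(s):s\in\Lambda,\ Q(s)=t\}\quad\text{for open }t.$$
For fixed $\Lambda$, an NFA for $L$ with $\varepsilon$-moves and all states accepting is computable in polynomial time.

*Proof.* Openness is a prefix-closed property, checked by an automaton of polynomial size. No string of $e(Y^*{\dashv})$ is a proper prefix of another. Every string of $e(K{\dashv})$ ends with a letter of $B$, so each of its proper prefixes has an open $Q$-projection. Hence the strings of $L$ with non-open projection are exactly those of $e(K{\dashv})$. The statements about $Q(L)$ and $O$ follow from the injectivity of $e$. An NFA for the prefix closure is obtained by trimming and making every state accepting. ∎

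### 4.2 Encoding Post's problem by numbers

For the rest of this section $A=\{a\}$, and we identify $a^j$ with $j\in\mathbb N$.

An instance of Post's correspondence problem is a pair of morphisms $g_1,g_2:\Gamma^*\to\Delta^*$, where we take $\Gamma\cap\Delta=\emptyset$. A solution is a string $z\in\Gamma^+$ with $g_1(z)=g_2(z)$. Having no solution is $\Pi^0_1$-complete.

Let $W=\Gamma^+\Delta^*$, and let $\bot$ be a new symbol. For $y=zw$ with $z\in\Gamma^+$ and $w\in\Delta^*$, put
$$\ell(y)=|y|+|w|.$$
Let $E(y)$ be the set of numbers $\ell(y)+i-j$ such that, for some $g\in\{g_1,g_2\}$, we have $0\le i\le|g(z)|$, $0\le j\le|w|$, and letter $i$ of $g(z)\bot$ differs from letter $j$ of $w\bot$. Positions are counted from $0$.

The set $E(y)$ is finite, and all its elements are at least $|y|$. Also, $g(z)\ne w$ exactly when $g(z)\bot$ and $w\bot$ differ at a common position. Hence
$$\text{the instance has no solution}\iff \ell(y)\in E(y)\text{ for all }y\in W. \tag{1}$$

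Both $\ell$ and $E$ are rational transductions defined on $W$. This is clear for $\ell$. A transducer for $E$ guesses $g$ and outputs one $a$ per input letter. In addition:

* While reading $z$, it outputs one $a$ for each letter of $g(z)$ before a guessed position $i$. It remembers letter $i$ of $g(z)\bot$.
* While reading $w$, it guesses a position $j$ at which $w\bot$ has a different letter. It outputs one $a$ for each of the last $|w|-j$ letters.

The total output is $|y|+i+|w|-j$, as required.

The relations $<$, $>$, $\ge$, $\ne$ and the maps $m\mapsto5m+r$ on $\mathbb N$ are rational. So all transductions in the next two proofs are effectively rational.

**Proposition 10.** MOC is $\Pi^0_1$-hard for deterministic plants with $|A|=1$, $|B|=2$ and $I=T=\emptyset$.

*Proof.* For $y\in W$, let
$$f(y)=E(y)\cup\{m\in\mathbb N:m\ne\ell(y)\},$$
and let $f$ be empty elsewhere. Apply Lemma 9 with $\Lambda=a^*B^*$, and determinize by the subset construction. Every open $t$ has $O(t)=\mathbb N$. So MOC holds if and only if $f(y)=\mathbb N$ for all $y\in W$. By (1), this means that the instance has no solution. ∎

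**Proposition 11.** OC is $\Pi^0_1$-hard for deterministic plants with $|A|=1$, $|B|=2$ and $I=T=\emptyset$. This holds both for plants without $\mathsf A$-loops and for plants without $\mathsf B$-loops.

*Proof.* We give two versions of one construction. In the table, $r\in\{0,1\}$.

| Version | Order $\prec$ | $Z_r(y)$ | Background $\Lambda$ |
|---|---|---|---|
| 1 | $<$ | $\{r\}$ | $\{\varepsilon,a\}B^*$ |
| 2 | $>$ | $\{5m+r:m\ge\lvert y\rvert\}$ | $(aB)^*a^*$ |

Let $Y=\Gamma\cup\Delta\cup\{d\}$, with $d$ new. For $y\in W$ and $h\ge1$, define
$$f(y)=Z_0(y)\cup\{5m+2:m\in E(y)\}\cup\{5\ell(y)+3\}\cup\{5m+4:m\prec\ell(y)\},$$
$$f(d^h)=Z_1(d^h)\cup\{5h+2\}\cup\{5m+3:m\prec h\}\cup\{5h+4\},$$
where $m$ ranges over $\mathbb N$. Let $f$ be empty elsewhere. Apply Lemma 9 and determinize by the subset construction.

*Pairs that always intersect.* Any two sets $f(y)$ with $y\in W$ meet in their $Z_0$-parts. Any two sets $f(d^h)$ meet in their $Z_1$-parts. In version 1, every open $t$ has $O(t)\supseteq\{0,1\}$, and the observation set of every string of $Q(L)$ contains $0$ or $1$. In version 2, every open $t$ has cofinite $O(t)$, and all these observation sets are infinite. So no pair involving an open string violates OC.

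*The remaining pairs.* Comparing residues modulo 5 gives
$$f(y)\cap f(d^h)\ne\emptyset\iff h\in E(y)\ \text{ or }\ \ell(y)\prec h\ \text{ or }\ h\prec\ell(y).$$
This fails exactly when $h=\ell(y)\notin E(y)$. Since $\ell(y)\ge1$, statement (1) shows that OC holds if and only if the instance has no solution.

*Loops.* Take the transducer to be trim. In version 1 every value of $f$ is a finite set, so no cycle of the transducer produces output without reading input. Runs of $a$ therefore have bounded length in $K$, and hence in $L(K,\Lambda)$. So the plant has no $\mathsf A$-loop.

In version 2 every output is at least the length of its input, so no cycle reads input without producing output. Runs of $B$-letters therefore have bounded length in $L(K,\Lambda)$. So the plant has no $\mathsf B$-loop. Since $T=\emptyset$, it has no unobservable cycle at all. ∎

## 5. Lower bounds in the decidable cases

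**Proposition 12.** OC and MOC are coNP-hard for deterministic plants with $A=\{a\}$, $B=\{b\}$ and $I=T=\emptyset$.

*Proof.* Consider the following problem. Given $1\le r_i\le m_i$ in unary for $0\le i\le k$, do the progressions $r_i+m_i\mathbb N$ cover all positive integers?

This is coNP-hard by the argument of Stockmeyer and Meyer [13]. Assign the first primes to the variables of a 3-CNF formula, and let an integer make a variable true when its prime divides the integer. The integers that falsify a given clause form a union of residue classes modulo a product of at most three of these primes. All these classes cover the positive integers exactly when the formula is unsatisfiable.

Let
$$L=\mathrm{Pref}\Bigl(\{a^{k+1}\}\cup\bigcup_{i=0}^k a^i\,b^{r_i}(b^{m_i})^*\,a^{k+1-i}\Bigr).$$
This language has a deterministic plant of polynomial size, because the position of the first $b$ determines $i$. Identify $a^j$ with $j$. Then $O(\varepsilon)=[0,k+1]$. For $j\ge1$, the set $O(b^j)$ is $[0,k+1]$ if $j$ is covered, and $[0,k]$ otherwise. So $L$ is MOC exactly when the progressions cover.

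For OC, use $L'=\mathrm{Pref}(\{a^{k+2}b\}\cup bbaL)$. Its observation sets are
$$O'(\varepsilon)=O'(bb)=[0,k+2],\quad O'(b)=\{0,k+2\},\quad O'(b^{j+2})=1+O(b^j)\ \ (j\ge1).$$
All of them except $O'(b)$ contain $1$. The set $O'(b)$ meets $O'(\varepsilon)$ and $O'(bb)$, and it meets $O'(b^{j+2})$ exactly when $j$ is covered. ∎

**Proposition 13.** There is a polynomial-time reduction from a PSPACE-complete problem that maps yes-instances to MOC plants and no-instances to plants that are not OC. The plants are deterministic, have no loops, and use only $A=\{a\}$, $B=\{b\}$ and $I=\{c\}$.

*Proof.* Given complete DFAs $\mathcal D_0,\dots,\mathcal D_k$ over $\{0,1\}$, it is PSPACE-complete to decide whether every string is accepted by at least one of them [7].

Put $J=\{\varepsilon,a\}$. For $w=w_1\cdots w_r\in\{0,1\}^*$, put $[w]=Jb^{w_1}c\cdots Jb^{w_r}c$. Let $C_{i,w}=\{b^2c,\,ab^3c\}$ if $\mathcal D_i$ accepts $w$, and let $C_{i,w}=\emptyset$ otherwise. Define $L$ as the prefix closure of
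$$\bigcup_{i,w}\ a^iba^{k-i}c\ [w]\ \Bigl(Jb^3\ \cup\ \bigl(\{ab^2c,\,b^3c\}\cup C_{i,w}\bigr)J\Bigr).$$

A deterministic plant of polynomial size reads off $i$ from the part before the first $c$. It then stores $i$, the state of $\mathcal D_i$, and the at most four letters read since the last $c$. After a factor $b^2c$ or $b^3c$ it allows only one optional $a$. Factors without $c$ have bounded length, so there are no loops.

The high-level strings without $c$ are $\varepsilon$ and $b$, and $O(\varepsilon)=O(b)=\{a^j:j\le k\}$. If $t\in Q(L)$ contains $r+1$ occurrences of $c$, then by inspection
$$O(t)=a^kc\,(Jc)^rJ,$$
with one kind of exception. The exceptions are the strings
$$bc\,b^{w_1}c\cdots b^{w_{r-1}}c\;b^2c\qquad\text{and}\qquad bc\,b^{w_1}c\cdots b^{w_{r-1}}c\;b^3c$$
for which no $\mathcal D_i$ accepts $w_1\cdots w_{r-1}$. In every observation of the first string, the last $c$ is immediately preceded by $a$. This holds in no observation of the second.

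So if some string is rejected by all $\mathcal D_i$, then OC fails. Otherwise $O(t)$ depends only on the number of occurrences of $c$, and MOC holds. ∎

**Proposition 14.** Over fixed alphabets, OC is EXPSPACE-hard for deterministic $\{\mathsf B\}$-plants, and MOC is EXPSPACE-hard for deterministic $\{\mathsf A,\mathsf B\}$-plants.

*Proof.* The following problem is EXPSPACE-complete [12, Theorem 5]. The input is a set $\Theta$ of square tiles with coloured sides, a tile $\theta_*$, and $k\ge1$ in unary. The question is whether some rectangle of width $2^k$ can be tiled so that adjacent sides match, the border is white, and the top left tile is $\theta_*$.

*Encoding.* Let $\langle i\rangle$ be the $k$-bit representation of $i$, and let $Y_0=\{0,1,\#\}\cup\Theta$. Encode a row as
$$\langle0\rangle\theta_0\,\langle1\rangle\theta_1\cdots\langle2^k-1\rangle\theta_{2^k-1}\,\#.$$
Let $W_1$ be the set of nonempty sequences of rows, listed from top to bottom, that satisfy all requirements except possibly the matching of vertically adjacent tiles. Let $W_2$ consist of the single string
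$$y_*=\langle0\rangle\langle0\rangle\#\,\langle1\rangle\langle1\rangle\#\cdots\langle2^k-1\rangle\langle2^k-1\rangle\#.$$

The complements of $W_1$ and $W_2$ in $Y_0^*$ have NFAs of polynomial size. Such an NFA guesses one of the following errors:

* The string is not in $((\{0,1\}^k\Theta)^+\#)^+$, respectively not in $(\{0,1\}^{2k}\#)^+$.
* A sequence of addresses does not start with $0^k$, or does not stop exactly at its first $1^k$.
* An address is incremented wrongly at a guessed bit. (A bit must flip exactly when all less significant bits are $1$.)
* For $W_1$: a horizontal, border or top-left requirement fails.
* For $W_2$: the two copies of an address differ at a guessed bit.

Each check stores a constant number of tiles, bits and counters of range $O(k)$.

*Two transducers.* Let $A=\{a_0,a_1\}$, and output the bits $0,1$ as $a_0,a_1$. Both transducers skip an arbitrary prefix and suffix of their input.

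* $\varphi_1$ copies $k$ consecutive bits that are followed by a tile $\theta$. It then skips a factor containing exactly one $\#$. Finally it copies $k$ consecutive bits that are followed by a tile whose top colour differs from the bottom colour of $\theta$.
* $\varphi_2$ copies $2k$ consecutive bits.

Both have polynomial size, and all their outputs have length $2k\ge2$. For $y\in W_1$, the set $\varphi_1(y)$ consists of the strings $\langle i\rangle\langle j\rangle$ such that the tile in column $i$ of some row does not fit above the tile in column $j$ of the next row. The set $\varphi_2(y_*)$ consists of all strings $\langle i\rangle\langle i\rangle$. Hence $y\in W_1$ is a valid tiling if and only if $\varphi_1(y)\cap\varphi_2(y_*)=\emptyset$.

*The plant.* Add two letters $\lambda,\rho$ to $Y_0$. For $y,y'\in Y_0^*$, put
$$f(\lambda y)=\{a_0\}\cup\{a_1: y\notin W_1\}\cup\varphi_1(y),$$
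$$f(\rho y')=\{a_1\}\cup\{a_0: y'\notin W_2\}\cup\varphi_2(y'),$$
and let $f$ be empty elsewhere. This transduction has a transducer of polynomial size. Apply Lemma 9 with $\Lambda=\{\varepsilon,a_0,a_1\}B^*$. Label the $\varepsilon$-moves by a silent event, and apply Lemma 6.

Every open $t$ has $O(t)\supseteq\{a_0,a_1\}$. So the only observation sets that can be disjoint are a set $f(\lambda y)$ and a set $f(\rho y')$. They are disjoint exactly when $y\in W_1$, $y'=y_*$ and $\varphi_1(y)\cap\varphi_2(y_*)=\emptyset$. Thus OC fails if and only if a tiling exists.

All observations have length at most $2k$, so no loop contains an event of $A$. Since EXPSPACE is closed under complement, this proves the first claim. For the second, take the twin of this plant and apply Lemma 7(a), Lemma 7(c) and Lemma 6. ∎

## 6. Proofs of the theorems

Adding unused events changes neither OC nor MOC. So every lower bound persists when $A$, $B$, $I$, $T$ or $F$ is enlarged. Membership in $\Pi^0_1$ was noted at the end of Section 3.

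**Proof of Theorem 4.** MOC implies short-MOC by definition. Assume short-MOC, and let $t,t'\in Q(L)$ be compatible. Choose a shortest path from $x_0$ whose label $s$ is compatible with them. Its $I$-free subpaths repeat no state, so $P(s)$ is short. Hence $P(s)\in O(t)\cap O(t')$, and OC holds. The upper bound is Proposition 8(a), and the hardness statement follows from Proposition 13. ∎

**Proof of Theorem 2.** The first row is immediate from the definitions. For $|A|=|B|=1$, the upper bounds for MOC are Proposition 8(c).

If $|B|=1$, then for any $A$ the twin has $|\bar B|=|B|=1$ and the same $I$. So Lemma 7(a) and Proposition 8(c) give the upper bounds for OC. Propositions 12 and 13 give the matching lower bounds.

The $\Pi^0_1$-hardness entries follow from Propositions 10 and 11. For $|A|\ge2$ and $|B|=1$ we use the symmetry of MOC. ∎

**Proof of Theorem 3.** *Upper bounds for MOC.* Let $F\subseteq\{\mathsf B,\mathsf M\}$. If $G$ has an $\mathsf M$-loop, reject, by Lemma 5(a). Otherwise no loop contains an event of $A$. Then every $I$-free path has fewer than $n$ events of $A$, so every $u\in P(L)$ is short. Thus MOC coincides with short-MOC and is in PSPACE. The case $F\subseteq\{\mathsf A,\mathsf M\}$ is symmetric. For $F=\{\mathsf A,\mathsf B\}$, Lemma 7(d) and Proposition 8(b) give EXPSPACE.

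*Upper bounds for OC.* For $F\subseteq\{\mathsf A\}$, Lemma 7(a,b) reduces OC to MOC for $\emptyset$-plants, which is in PSPACE. For $F=\{\mathsf M\}$, reject if there is an $\mathsf M$-loop, by Lemma 5(b); otherwise $G$ is an $\emptyset$-plant. For $F\subseteq\{\mathsf A,\mathsf B\}$, Lemma 7(a,d) and Proposition 8(b) give EXPSPACE.

*Lower bounds.* Proposition 13 gives PSPACE-hardness for every $F$. Proposition 14 gives the EXPSPACE entries. Propositions 10 and 11 give the $\Pi^0_1$ entries. ∎

**Proof of Theorem 1.** Propositions 10 and 11, with the symmetry of MOC, give $\Pi^0_1$-completeness in the stated cases.

In every other case for MOC, either $|A|\cdot|B|\le1$ and Theorem 2 gives decidability, or $F$ omits a type and Theorem 3 does.

In every other case for OC, one of the following holds: $A=\emptyset$, $|B|\le1$, $F\subseteq\{\mathsf A,\mathsf B\}$, or $F=\{\mathsf M\}$. Theorem 2 covers the first two, and Theorem 3 covers the last two. ∎
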